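\documentclass[final,numberedheadings]{aipproc}
\usepackage{amsmath,amssymb}
\layoutstyle{6x9}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{The Mock LISA Data Challenges: Limits on Counting Overlapping Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
{address={}}

\begin{abstract}
The Mock LISA Data Challenges confront participants with an unknown number of overlapping galactic binaries. We determine how accurately any method can measure this number when the amplitudes are only known to lie in an interval. With $\lambda$ sources per frequency bin and $B$ bins, the smallest relative error converges to the reciprocal of a Chebyshev polynomial of degree $K$ whenever $\lambda^{K-1}\ll\sqrt B\ll\lambda^K$, even in the absence of instrumental noise. The error tends to zero if and only if $\log\lambda=o(\log B)$; in that range we find its exact exponent for noisy data.
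\end{abstract}

\maketitle

\section{Overview}

The millihertz band of the Laser Interferometer Space Antenna (LISA) is crowded with galactic binaries, whose signals overlap in time and in frequency. The Mock LISA Data Challenges (MLDCs) singled out this feature as the new analysis problem of the mission~\cite{mldc}. Two data sets of the first round contained an undisclosed number of binaries in a narrow band, with the hint that it lay between 40 and 60, and the later rounds added a full galactic foreground. A challenge of this kind needs a benchmark: how narrow a range for the number of sources could \emph{any} participant return?

Transdimensional samplers~\cite{umst,cc}, global fits~\cite{lc,katz} and recent neural methods~\cite{liang,houba} count the binaries that can be picked out individually. Comparing parameters with data points suggests that this route ends at about one source every two frequency bins~\cite{cc}. At higher densities the foreground power constrains parametrised populations~\cite{desanti}, but different populations can produce the same power~\cite{cr}. The remaining information is in the departures from Gaussianity, as in the $P(D)$ method of radio astronomy~\cite{scheuer}. Racine and Cutler estimated these departures for LISA~\cite{rc}, and Seto proposed fourth-order correlations as a measure of the overlap between sources~\cite{seto}. To our knowledge none of these works establishes the best attainable accuracy.

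The closest mathematical result is due to Duval~\cite{duval}. For independent scalar increments of a compound Poisson process, she showed that laws sharing their first few moments become indistinguishable once the intensity grows as a suitable power of the sample size. We also borrow the duality between polynomial approximation and moment matching~\cite{lns}, in the Chebyshev form used by Wu and Yang to count unseen species~\cite{wy}, as well as estimation through the empirical characteristic function~\cite{nr} and integration by parts in the jump amplitudes~\cite{bbm}.

In this contribution we obtain the minimax counting error for a narrow band of LISA data, with its exact limit at high density and its exact exponent at moderate density. The lower bounds apply to the complete data vector, whose bins are coupled by modulation and leakage. At high density they need no instrumental noise, because a small fraction of the foreground is enough to hide the rest. The upper bounds are reached by an explicit estimator that resolves no individual source.

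\section{Structure and results}

We measure time in units of the observation time and frequency in bins. In $n_c$ data channels a binary has the complex envelope $A\,e^{i(2\pi ft+\varphi)}w_\theta(t)$, $0\le t\le1$. The function $w_\theta(t)\in\mathbb C^{n_c}$ contains the antenna patterns, the Doppler phase and any frequency drift. It is evaluated at the centre of the band (the narrow-band approximation). The phase $\varphi$ is uniform, and the remaining parameters $\theta$ follow a public distribution $\nu$, independently of $A$. We assume that
\begin{equation}
|w_\theta(t)|\le1,\qquad \int w_\theta(t)w_\theta(t)^*\,d\nu\ \succeq\ 2c_0I\quad\mbox{for all }t,
\label{e:resp}
\end{equation}
with $c_0>0$. The first condition fixes the unit of amplitude. The second says that no combination of channels is blind to the whole population. It holds for the two low-frequency LISA channels and an isotropic population, where the integral is a constant multiple of $I$.

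The data are $B$ consecutive Fourier bins, regarded as a vector in $\mathbb R^D$ with $D=2n_cB$. For $x=(f,\varphi,\theta)$ let $h(x)\in\mathbb R^D$ have the complex entries $e^{i\varphi}\int_0^1w_\theta(t)e^{2\pi i(f-n)t}dt$, $n=1,\dots,B$. Then
\begin{equation}
Y=\sum_jA_j\,h(x_j)+\sigma\xi ,
\end{equation}
where $\xi$ is standard Gaussian and $\sigma\ge0$ is known. The sources form a Poisson process of intensity $\mu(dA)\,\pi(dx)$, with $d\pi=df\,(d\varphi/2\pi)\,d\nu$. Their frequencies cover the real line, so that sources outside the band leak into it; the sum converges in mean square.

The unknown measure $\mu$ is the amplitude distribution, and its total mass $\lambda$ is the number of sources per bin. The number in the band differs from $\lambda B$ by a fraction of order $(\lambda B)^{-1/2}$, which is negligible in all that follows. Participants are told that $\mu$ belongs to
\[
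\mathcal M=\{\mu\mbox{ on }[A_-,A_+]:\ \Lambda\le\lambda\le\kappa\Lambda\},\qquad 0<A_-<A_+ .
\]
We put $a=A_-^2$ and $b=A_+^2$, and take a fixed $\kappa\ge b/a$. The \emph{counting error} $\err$ is the infimum of the numbers $e$ for which some estimator satisfies $|\hat\lambda/\lambda-1|\le e$ with probability at least $0.9$ for every $\mu\in\mathcal M$.

We let $B\to\infty$, with $\Lambda\ge\Lambda_0>0$ and $\sigma^2\le C_0\Lambda$. The noise can thus be anything from zero to a fixed multiple of the foreground. Constants $C$ and $c$ may depend on the fixed ingredients above, but not on $B$, $\Lambda$, $\sigma$ or $\mu$. With $T_K$ the Chebyshev polynomial of degree $K$, define
\begin{equation}
q=\frac{A_++A_-}{A_+-A_-},\qquad E_K=\frac1{T_K\!\left(\frac{b+a}{b-a}\right)}=\frac2{q^K+q^{-K}} .
\end{equation}

\begin{theorem}[dense foregrounds]\label{t:dense}
Fix $K\ge1$ and let $\Lambda\to\infty$.

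(a) If $\Lambda^{K-1}/\sqrt B\to0$, then $\limsup\err\le E_K$.

(b) If $\Lambda^K/\sqrt B\to\infty$, then $\liminf\err\ge E_K$, even when $\sigma=0$.

\noindent In particular $\err\to E_K$ whenever $\Lambda^{K-1}\ll\sqrt B\ll\Lambda^K$.
\end{theorem}

\begin{theorem}[moderate densities]\label{t:mod}
Let $\log\Lambda=o(\log B)$. If $\sigma^2\ge\Lambda/C_0$, then
\begin{equation}
\log\frac1\err=(1+o(1))\,\frac{\log q\ \log B}{2\log(\Lambda\log B)} .
\label{e:mod}
\end{equation}
For smaller $\sigma$, including $\sigma=0$, the left-hand side is at least the right-hand side.
\end{theorem}

If $\Lambda\ge B^\beta$ along a subsequence for some $\beta>0$, Theorem~\ref{t:dense}(b) applies there with any $K>1/(2\beta)$. The two theorems therefore show, at every admissible noise level, that \emph{$\err\to0$ if and only if $\log\Lambda=o(\log B)$}. Sources can be counted at densities that grow without bound. On the other hand, at a fixed density and a fixed signal-to-noise ratio, the error never falls as a power of the bandwidth.

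For amplitudes that span a factor of three we have $q=2$, and the limits are as follows.
\begin{center}
\begin{tabular}{lcc}
\hline
sources per bin & $K$ & limit of $\err$\\
\hline
$B^{1/2}\ll\Lambda$ & 1 & $4/5$\\
$B^{1/4}\ll\Lambda\ll B^{1/2}$ & 2 & $8/17$\\
$B^{1/6}\ll\Lambda\ll B^{1/4}$ & 3 & $16/65$\\
$B^{1/8}\ll\Lambda\ll B^{1/6}$ & 4 & $32/257$\\
\hline
\end{tabular}
\end{center}
A range as narrow as ``40 to 60'', which corresponds to $e=0.2$, is out of reach for $\Lambda\gg B^{1/6}$.

These statements are asymptotic. They do not prevent an exact count of a few loud sources in a short band. At the boundaries $\Lambda^K\asymp\sqrt B$ we only place the limiting error between $E_{K+1}$ and $E_K$. Lemma~\ref{l:noise} below gives a bound with explicit constants at finite $B$.

\section{The building blocks}

We write $m_k=\int A^{2k}d\mu$ for the moments of the population. We also set $\Sigma=\int hh^T d\pi$ and $H_k=\int h^{\otimes2k}d\pi$; tensors carry the Hilbert--Schmidt norm. Odd powers of $h$ integrate to zero, because a shift of $\varphi$ by half a cycle reverses the sign of $h$.

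Bessel's inequality gives $\|h\|\le1$. For $v\in\mathbb R^D$ with complex entries $v_n$, put $v(t)=\sum_nv_ne^{2\pi int}$. Averaging over $\varphi$ and applying Plancherel's theorem in $f$, we find
\[
v^T\Sigma v=\frac12\int d\nu\int_0^1|v(t)^*w_\theta(t)|^2dt .
\]
Together with (\ref{e:resp}) and $\|H_k\|^2=\iint\langle h,h'\rangle^{2k}d\pi\,d\pi'\le{\rm tr}\,\Sigma^2$, this yields
\begin{equation}
c_0I\preceq\Sigma\preceq\tfrac12I,\qquad \int\|h\|^2d\pi\le\frac D2,\qquad \|H_k\|^2\le\frac D4\quad(k\ge1).
\label{e:basic}
\end{equation}

\subsection{Measuring the moments}

Let $z_n$ be the real part of the first channel of $Y$ in bin $n$, and let $h_n(x)$ be the same coordinate of $h(x)$. By translation in $f$, the known numbers $\gamma_k=\int h_n^{2k}d\pi$ depend neither on $n$ nor on $B$. They satisfy $C^{-k}\le\gamma_k\le1/2$. The lower bound holds because $\gamma_1\ge c_0$, so that $|h_n|$ exceeds a fixed positive number on a set of fixed positive measure.

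Campbell's formula gives $\chi(s):=\E\cos(sz_n)=\exp[-\sigma^2s^2/2-\psi(s)]$, where
\begin{equation}
\psi(s)=\iint[1-\cos(sAh_n)]\,d\mu\,d\pi=\sum_{k\ge1}(-1)^{k-1}\frac{\gamma_km_k}{(2k)!}s^{2k}.
\label{e:psi}
\end{equation}
Put $V=\sigma^2+\kappa b\Lambda$. Then $V\asymp\Lambda$, $V\ge\sigma^2+m_1$ and $\chi(s)\ge e^{-Vs^2/2}$.

The estimator has two tuning parameters, a number $S>0$ and an integer $L$. Form
\[
\hat\chi(s)=\frac1B\sum_{n=1}^B\cos(sz_n),\qquad \hat\psi(s)=-\log\hat\chi(s)-\frac{\sigma^2s^2}2,
\]
with $\hat\psi=0$ if $\hat\chi\le0$. Let $R(r)$ be the polynomial of degree at most $L$ that equals $\hat\psi(\sqrt r)$ at the points $r=jS^2/L$, $j=0,\dots,L$. We define $\hat m_k$ as $(-1)^{k-1}(2k)!/\gamma_k$ times the coefficient of $r^k$ in $R$.

\begin{lemma}\label{l:est}
Let $\zeta\ge1$, and suppose that $\delta=\zeta\sqrt L\,(1+VS^2)\,e^{VS^2/2}B^{-1/2}$ is smaller than a suitable constant. For every $\mu\in\mathcal M$, with probability at least $1-\zeta^{-2}$,
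\begin{equation}
|\hat m_k-m_k|\le C^L\left(\frac{k^2}{S^2}\right)^{k}\left[\delta+\Lambda\left(\frac SL\right)^{2L+2}\right],\qquad k=1,\dots,L.
\label{e:est}
\end{equation}
\end{lemma}

\pf Let $F(Y)=\sum_n\cos(sz_n)$. We apply the Gaussian Poincar\'e inequality to the noise and the Poisson Poincar\'e inequality \cite[Theorem 18.7]{lp} to the sources. Since the two are independent,
\[
{\rm Var}\,F\le\sigma^2\,\E\|\nabla F\|^2+\E\iint[F(Y+Ah)-F(Y)]^2d\mu\,d\pi .
\]
Here $\|\nabla F\|^2\le s^2B$, and $F(Y+Ah)-F(Y)$ differs from $A\langle\nabla F(Y),h\rangle$ by at most $s^2A^2\|h\|^2/2$. By (\ref{e:basic}),
\[
{\rm Var}\,F\le(\sigma^2+m_1)s^2B+m_2s^4D/4\le CB(1+Vs^2)^2 .
\]
Chebyshev's inequality and a union bound now give $|\hat\chi-\chi|\le C\delta e^{-VS^2/2}$ at all $L$ nonzero nodes, with probability at least $1-\zeta^{-2}$. For small $\delta$ this is at most $\chi/2$, and therefore $|\hat\psi-\psi|\le C\delta$ at the nodes.

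Let $\psi_L(r)$ be the sum of the first $L$ terms of (\ref{e:psi}), as a polynomial in $r=s^2$. Taylor's formula for the cosine shows that, for $|s|\le S$,
\[
|\psi(s)-\psi_L(s^2)|\le\frac{\gamma_{L+1}m_{L+1}S^{2L+2}}{(2L+2)!}\le C^L\Lambda\,(S/L)^{2L+2}.
\]
Thus $R-\psi_L$ has degree at most $L$, and at each node it is bounded by $C^L$ times the bracket in (\ref{e:est}). In the variable $r/S^2$ the nodes are $j/L$. The absolute values of the coefficients of the $j$th Lagrange polynomial add up to at most $2^LL^L/[j!(L-j)!]$, and the sum of this over $j$ is at most $(4e)^L$. The coefficient of $r^k$ in $R-\psi_L$ is therefore at most $C^LS^{-2k}$ times the bracket. Multiplying by $(2k)!/\gamma_k\le C^kk^{2k}$ gives (\ref{e:est}). \eop

To turn moments into a count we use the polynomial
\[
P_K(u)=1-E_K\,T_K\!\left(\frac{b+a-2u}{b-a}\right)=\sum_{k=1}^Kp_ku^k .
\]
It has no constant term, $|P_K-1|\le E_K$ on $[a,b]$, and $\sum_k|p_k|\le C^K$. Since $\sum_kp_km_k=\int P_K(A^2)\,d\mu$, the estimator $\hat\lambda=\sum_kp_k\hat m_k$ satisfies
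\begin{equation}
|\hat\lambda/\lambda-1|\le E_K+C^K\Lambda^{-1}\max_{k\le K}|\hat m_k-m_k| .
\label{e:count}
\end{equation}

\subsection{Populations with equal moments}

We write $\TV(\mu_0,\mu_1)$ for the total variation distance between the laws of $Y$ under two populations. Fix a subinterval $(A',A'')$ of $[A_-,A_+]$ and, on it, the probability density
\[
g(A)\propto\exp\left[-\frac1{(A-A')(A''-A)}\right].
\]
Each ratio $g^{(j)}/g$ with $j\ge1$ is a rational function. Under $g$ it has zero mean and finite variance.

\begin{lemma}\label{l:pair}
For $K\ge1$ and $\eta\ge0$ there are $\mu_\pm\in\mathcal M$ with equal moments $m_1,\dots,m_K$, such that $\mu_\pm\ge\eta\Lambda(1+\eta)^{-1}g\,dA$. If $\TV(\mu_+,\mu_-)<0.8$, then $\err\ge E_K/(1+\eta)$.
\end{lemma}

\pf The polynomial $Q(u)=T_K((b+a-2u)/(b-a))$ takes the values $(-1)^j$ at points $a=u_0<\dots<u_K=b$. Let $\omega_j=\prod_{i\ne j}u_i/(u_i-u_j)$, which has sign $(-1)^j$. By Lagrange interpolation, $\sum_j\omega_jP(u_j)=P(0)$ for every polynomial $P$ of degree at most $K$. Taking $P=1$, $P=u^k$ and $P=Q$ in turn,
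\[
\sum_j\omega_j=1,\qquad\sum_j\omega_ju_j^k=0\ \ (1\le k\le K),\qquad\sum_j|\omega_j|=1/E_K .
\]
Let $\omega_+$ and $\omega_-$ place the mass $2E_K|\omega_j|$ at $A=\sqrt{u_j}$, for even and odd $j$ respectively. They have the same first $K$ moments and total masses $1\pm E_K$. Set
\[
\mu_\pm=\frac{\Lambda\,(\omega_\pm+\eta\,g\,dA)}{1+\eta-E_K}.
\]
The masses of these measures are $\lambda_-=\Lambda$ and $\lambda_+\le\Lambda(1+E_1)/(1-E_1)=\Lambda b/a$, so both lie in $\mathcal M$. If $e<(\lambda_+-\lambda_-)/(\lambda_++\lambda_-)=E_K/(1+\eta)$, the two intervals $[\lambda_\pm(1-e),\lambda_\pm(1+e)]$ are disjoint. An estimator that succeeds with probability $0.9$ under both populations then forces $\TV\ge0.8$. \eop

\subsection{Smoothing by the instrumental noise}

For two populations put $\Delta=\mu_1-\mu_0$ and $\Delta_k=\int A^{2k}d\Delta$. To bound their distance it suffices to bound $|\E_1F(Y)-\E_0F(Y)|$ for smooth, compactly supported $F$ with $0\le F\le1$. We may restrict the sources to $|f|\le f_{\max}$ and then let $f_{\max}\to\infty$, because the upper bounds in (\ref{e:basic}) survive this restriction.

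Suppose that $Y=X+Z$. Here $Z$ is independent of $X$ and has the same law under both populations, while $X$ is a compound Poisson sum whose two intensities differ by $\Delta\otimes\pi$. Let $\bar F(y)=\E F(y+Z)$, and let $X_\tau$, $0\le\tau\le1$, have the linearly interpolated intensity. Differentiating the compound Poisson series gives
\[
\frac d{d\tau}\E\bar F(X_\tau)=\E\iint[\bar F(X_\tau+Ah)-\bar F(X_\tau)]\,d\Delta\,d\pi ,
\]
and hence
\begin{equation}
|\E_1F-\E_0F|\le\sup_y\left|\iint[\bar F(y+Ah)-\bar F(y)]\,d\Delta\,d\pi\right| .
\label{e:interp}
\end{equation}

\begin{lemma}\label{l:noise}
If $\sigma>0$, then
\begin{equation}
\TV(\mu_0,\mu_1)^2\le\frac D{16}\sum_{k\ge1}\frac{\Delta_k^2}{(2k)!\,\sigma^{4k}} .
\label{e:noise}
\end{equation}
\end{lemma}

\pf Take $Z=\sigma\xi$. By the Gaussian shift formula, the integral in (\ref{e:interp}) equals $\E[F(y+\sigma\xi)\Psi]$, where
\[
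\Psi=\iint\left[e^{A\langle h,\xi\rangle/\sigma-A^2\|h\|^2/2\sigma^2}-1\right]d\Delta\,d\pi .
\]
As $\E\Psi=0$ and $0\le F\le1$, its absolute value is at most $\frac12(\E\Psi^2)^{1/2}$. Moreover
\[
\E\Psi^2=\int\left[e^{AA'\langle h,h'\rangle/\sigma^2}-1\right]d\Delta\,d\pi\,d\Delta'\,d\pi'=\sum_{k\ge1}\frac{\Delta_k^2\|H_k\|^2}{(2k)!\,\sigma^{4k}},
\]
where primes denote a second copy of the integration variables. The claim follows from (\ref{e:basic}). \eop

As an illustration, take two channels and one year of data in a band of $3\,\mu$Hz, the narrowest used in the first MLDC round. Then $B=95$ and $D=380$. Compare 20 sources per bin at $A=0.3\sigma$ with 180 sources per bin at $A=0.1\sigma$. We have $\Delta_1=0$, $|\Delta_2|=0.144\,\sigma^4$ and $|\Delta_3|=0.0144\,\sigma^6$, and (\ref{e:noise}) gives $\TV<0.15$. With even odds, no analysis can choose correctly between these two populations more than $58\%$ of the time.

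\subsection{Smoothing by the foreground}

Lemma~\ref{l:noise} says nothing when the noise is weak. In that case we let some of the sources take over the role of the noise.

\begin{lemma}\label{l:fg}
Fix $\eta>0$ and an integer $J\ge1$. If $\mu_0,\mu_1\in\mathcal M$ both dominate $\eta\Lambda\,g\,dA$, then for every $\sigma\ge0$
\begin{equation}
\TV(\mu_0,\mu_1)\le C\left[\sqrt B\sum_{k=1}^J\frac{|\Delta_k|}{\Lambda^k}+\frac B{\Lambda^J}+Be^{-c\Lambda}\right],
\label{e:fg}
\end{equation}
with constants that also depend on $\eta$ and $J$.
\end{lemma}

\pf Adding noise cannot increase the distance, so we take $\sigma=0$.

\emph{A common subpopulation.} By (\ref{e:basic}) there is an $f_1<\infty$ with $\int_{|f|\le f_1}hh^Td\pi\succeq c_0I/2$. Split off from both populations the Poisson process of intensity $\eta\Lambda\,g\,dA\,d\pi$ on $|f|\le f_1$. Let $x_1,\dots,x_N$ be its points, $M$ the matrix with columns $h(x_j)$, and ${\bf A}$ the vector of its amplitudes. Its contribution to the data is $Z=M{\bf A}$.

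We use the matrix Chernoff bound \cite[Theorem 1.1]{tropp}. If a sum of independent $D\times D$ matrices, each between $0$ and $I$, has mean at least $mI$, then its least eigenvalue is below $m/2$ with probability at most $De^{-m/8}$. The same holds for a Poisson sample, which is a total variation limit of binomial ones. Hence
\begin{equation}
MM^T\succeq(\eta c_0\Lambda/4)\,I
\label{e:frame}
\end{equation}
outside an event of probability at most $De^{-\eta c_0\Lambda/16}$. This accounts for the last term of (\ref{e:fg}). From now on we condition on points $x_j$ for which (\ref{e:frame}) holds. The entries of ${\bf A}$ remain independent, with density $g$.

\emph{Derivatives of the smoothed test function.} We claim that, for every tensor $U$ of order $j\ge1$ and every $y$,
\begin{equation}
|U\cdot\nabla^j\bar F(y)|\le C_j\,\Lambda^{-j/2}\,\|U\| ,
\label{e:deriv}
\end{equation}
with $C_j$ independent of $N$ and $D$. The right inverse $M^+=M^T(MM^T)^{-1}$ has operator norm at most $C\Lambda^{-1/2}$. Put $U'=(M^+)^{\otimes j}U$, so that $M^{\otimes j}U'=U$ and $\|U'\|\le C^j\Lambda^{-j/2}\|U\|$. The chain rule and $j$ integrations by parts in ${\bf A}$ give
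\[
U\cdot\nabla^j\bar F(y)=(-1)^j\,\E[F(y+M{\bf A})\,\Phi],\qquad
\Phi=\sum_{i_1,\dots,i_j}U'_{i_1\dots i_j}\frac{\partial_{i_1}\cdots\partial_{i_j}G}{G},
\]
where $G=\prod_ig(A_i)$. Each ratio in this sum is a product, over the distinct indices $i$ that occur, of independent centred factors $g^{(r_i)}(A_i)/g(A_i)$ with $1\le r_i\le j$. Terms with different sets of indices are therefore orthogonal. At most $j^j$ terms share the same set, and each ratio has a second moment bounded in terms of $j$ and $g$ alone. Thus $\E\Phi^2\le C_j\|U'\|^2$, which proves (\ref{e:deriv}).

\emph{Expansion.} In (\ref{e:interp}) we expand $\bar F(y+Ah)$ in powers of $Ah$ through order $2J+1$. The odd terms integrate to zero. The term of order $2k$ integrates to $\Delta_kH_k\cdot\nabla^{2k}\bar F(y)/(2k)!$, which by (\ref{e:basic}) and (\ref{e:deriv}) is at most $C|\Delta_k|\sqrt B\,\Lambda^{-k}$. By (\ref{e:deriv}) with $U=h^{\otimes(2J+2)}$, the remainder is at most $C\Lambda^{-J-1}\|h\|^2$. Its integral against $|\Delta|\otimes\pi$ is at most $CB\Lambda^{-J}$. \eop

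\section{The four counting problems}

We now combine these blocks. The first two problems below prove the theorems. The other two show what changes when participants are told more, or less, about the population.

\subsection{Dense foregrounds}

For Theorem~\ref{t:dense}(a) we take $S^2=1/V$ and a fixed $L\ge K$. Lemma~\ref{l:est} gives, with probability at least $1-\zeta^{-2}$,
\begin{equation}
\frac{|\hat m_k-m_k|}\Lambda\le C\Lambda^{k-1}\left(\frac\zeta{\sqrt B}+\Lambda^{-L}\right),\qquad k\le K .
\label{e:rate}
\end{equation}
With $\zeta=4$ and $L=K$ the right-hand side tends to zero, and (\ref{e:count}) proves the claim.

For part (b) we take the pair $\mu_\pm$ of Lemma~\ref{l:pair}, with any fixed $\eta>0$. It has $\Delta_k=0$ for $k\le K$, and $|\Delta_k|\le\kappa\Lambda b^k$ for all $k$. Eventually $\Lambda\ge B^{1/(2K)}$, so Lemma~\ref{l:fg} with $J=2K+1$ gives
\[
\TV(\mu_+,\mu_-)\le C\sqrt B\,\Lambda^{-K}+o(1)\to0 .
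\]
Hence $\liminf\err\ge E_K/(1+\eta)$, and we let $\eta\to0$. \eop

\subsection{Moderate densities}

To prove Theorem~\ref{t:mod}, put $\Gamma=\log(\Lambda\log B)$ and $K_*=\log B/(2\Gamma)$. Both tend to infinity, and $K_*=o(\log B)$. For $K\asymp K_*$ we have $C^K=B^{o(1)}$ and $\log K=\log\log B-\log\Gamma+O(1)$. Fix $0<\epsilon<1/4$.

For the upper bound on $\err$ we choose
\[
K=\lfloor(1-3\epsilon)K_*\rfloor,\qquad L=2K,\qquad VS^2=\epsilon\log B,\qquad\zeta=\log B .
\]
Then $\log(K^2/S^2)=\Gamma-2\log\Gamma+O(1)=(1-o(1))\Gamma$, and the factors in (\ref{e:est}) satisfy, for $k\le K$,
\[
(k^2/S^2)^k\le B^{(1-3\epsilon)/2+o(1)},\qquad\delta=B^{-(1-\epsilon)/2+o(1)},\qquad\Lambda(S/L)^{2L+2}\le B^{-(1-3\epsilon)+o(1)} .
\]
The last term of (\ref{e:count}) is therefore bounded by a fixed negative power of $B$. It is negligible next to $E_K\ge q^{-K}=B^{-o(1)}$, so $\err\le3q^{-K}$ for large $B$. This step needs no lower bound on $\sigma$.

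For the lower bound we choose $K=\lceil(1+\epsilon)K_*\rceil$ and the pair of Lemma~\ref{l:pair} with $\eta=0$. Using $\sigma^2\ge\Lambda/C_0$ and $(2k)!\ge(2K/e)^{2k}$ for $k>K$, Lemma~\ref{l:noise} gives
\[
\TV(\mu_+,\mu_-)^2\le CB\Lambda^2\sum_{k>K}\left(\frac C{\Lambda K}\right)^{2k}\le B^{-\epsilon+o(1)},
\]
because $\log(\Lambda K)=(1-o(1))\Gamma$. Hence $\err\ge E_K\ge q^{-K}$. Letting $\epsilon\to0$ in the two bounds proves (\ref{e:mod}). \eop

\subsection{Known amplitude law}

Organisers may disclose the shape of the amplitude distribution and withhold only its scale. Let $A=\alpha A_0$, where $\alpha$ is unknown within a fixed interval $[\alpha_-,\alpha_+]$, $0<\alpha_-<\alpha_+$. We assume that $A_0$ has a known law with compact support in $(0,\infty)$, and a density that is bounded below on some interval. The counting error is now taken over $\alpha$ and over $\lambda\in[\Lambda,\kappa\Lambda]$.

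\begin{proposition}
If $\Lambda\ge B^\beta$ for some fixed $\beta>0$, then $\err\asymp\min(1,\Lambda/\sqrt B)$. If $\lambda\ge\sqrt B$, the law of the whole data vector is within total variation distance $C\sqrt B/\lambda$ of the Gaussian law with the same covariance. Both statements include $\sigma=0$.
\end{proposition}

\pf We have $\lambda=(m_1^2/m_2)\,\E A_0^4/(\E A_0^2)^2$. Equation (\ref{e:rate}), with $K=2$ and a fixed $L\ge\max(2,1/(2\beta))$, gives the upper bound on $\err$ when $\Lambda/\sqrt B$ is small. Otherwise we use $\err\le1$.

For the lower bound compare $(\lambda,\alpha)$ with $(\lambda(1+\epsilon),\alpha(1+\epsilon)^{-1/2})$, starting from $\lambda=\Lambda$ and $\alpha=\alpha_+$. For $\epsilon$ below a fixed constant, both populations dominate $\eta\Lambda\,g\,dA$, with a fixed $\eta$ and a fixed choice of the support of $g$. Also $\Delta_1=0$ and $|\Delta_k|\le C_k\epsilon\Lambda$. Lemma~\ref{l:fg} with $J>1/\beta$ gives $\TV\le C\epsilon\sqrt B/\Lambda+o(1)$. We take $\epsilon$ to be a small multiple of $\min(1,\Lambda/\sqrt B)$ and conclude as in Lemma~\ref{l:pair}.

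For the last claim it suffices to treat $\sigma=0$. Fix a small $\epsilon$ and repeat the same comparison indefinitely, through the densities $\lambda_i=\lambda(1+\epsilon)^i$. Rescaling the data does not change the distance, so the constants are the same at every step. With $J=2$ and $\lambda_i\ge\sqrt B$, step $i$ costs at most $C\sqrt B/\lambda_i$. The covariance stays fixed while the higher cumulants tend to zero, so the laws converge weakly to the Gaussian one. Total variation is lower semicontinuous under weak convergence, and summing the geometric series completes the proof. \eop

\subsection{Unknown sky distribution}

In the Galaxy the amplitude of a binary is correlated with its position. We therefore also consider an arbitrary unknown joint intensity for $(A,\theta)$, of total mass $\lambda\in[\Lambda,\kappa\Lambda]$. We normalise $\int_0^1|w_\theta|^2dt=1$, so that $A\in[A_-,A_+]$ is the norm of the signal. We assume that $w_\theta$ and its time derivative are uniformly bounded, and that some law $\nu$ satisfies the second condition in (\ref{e:resp}). The change of normalisation affects only the constants.

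\begin{proposition}
Theorem~\ref{t:dense} holds for this larger class, with the same limits $E_K$.
\end{proposition}

\pf The class contains the product populations used above, so part (b) is immediate.

For part (a), fix an integer $W$, and let $h^W$ be the restriction of $h$ to $W$ consecutive bins. Take a fixed $v\in\mathbb R^{2n_cW}$, and replace $z_n$ by the inner product of $v$ with bins $n,\dots,n+W-1$ of $Y$. We use the proof of Lemma~\ref{l:est} without the final division by $\gamma_k$, and with constants that depend on $v$ and $W$. It estimates the integral of $\langle v,Ah^W\rangle^{2k}$ over the population with error $o(\Lambda)$ for $k\le K$, as in (\ref{e:rate}).

The polynomial $\|y\|^{2k}$ is a finite linear combination of powers $\langle v,y\rangle^{2k}$. We can thus estimate, with error $o(\Lambda)$, the integral of $W^{-1}A^{2k}\|h^W\|^{2k}$ over the population.

It remains to compare this integral with $m_k$. Plancherel's theorem gives $\int\|h^W\|^2df=W$, and $\|h^W\|\le1$. An integration by parts in $t$ shows that the entry of $h$ in bin $n$ is $O(|n-f|^{-1})$. Hence $\|h^W\|^2\ge1-CW^{-1/2}$ whenever $f$ lies inside the window, at least $\sqrt W$ bins from its ends. It follows that
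\[
1-C_kW^{-1/2}\le\frac1W\int\|h^W\|^{2k}df\le1
\]
uniformly in $\theta$ and $\varphi$. Each $m_k$ with $k\le K$ is therefore estimated with relative error at most $CW^{-1/2}+o(1)$, with $C$ independent of $W$. By (\ref{e:count}), $\limsup\err\le E_K+CW^{-1/2}$, and $W$ is arbitrary. \eop

\end{document}
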